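\documentclass[1p,times,sort&compress]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Ww}{\mathbf w}
\newcommand{\Ss}{\mathbf s}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lo}{\mathsf L}
\newcommand{\In}{\mathsf I}
\newcommand{\Hi}{\mathsf H}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\begin{frontmatter}
\title{The arithmetical complexity of Sturmian words of arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{arithmetical complexity} of an infinite word counts the words of each length that can be read in it along arithmetic progressions. Cassaigne and Frid computed it for Sturmian words of slope between $1/3$ and $2/3$; for the other slopes, only its order of growth was known. We give an exact formula for every slope $\alpha$, valid from an explicit length on. It yields the expansion $(1/6+1/\pi^{2})n^{3}-c(\alpha)n^{2}+o(n^{2})$, with an explicit coefficient $c(\alpha)$. This coefficient vanishes exactly for the slopes between $1/3$ and $2/3$, and outside this range it determines the slope up to an exchange of the two letters.
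\end{abstract}
\end{frontmatter}

\section{Introduction}
By van der Waerden's theorem, arbitrarily long powers of a letter can be read along arithmetic progressions in any infinite word $\Ww=w_{0}w_{1}\cdots$ over a finite alphabet. It is natural to ask how many other words can be read in this way. An \emph{arithmetical factor} of $\Ww$ is a word of the form
\[w_{i}w_{i+d}w_{i+2d}\cdots w_{i+(n-1)d}\,,\qquad i\geq 0,\ d\geq 1,\]
and the \emph{arithmetical complexity} of $\Ww$, introduced by Avgustinovich, Fon-Der-Flaass and Frid~\cite{aff}, is the number of its arithmetical factors of length $n$. This function can be much larger than the usual factor complexity: it is linear for certain Toeplitz words~\cite{fridlin}, but equals $2^{n}$ for the Thue--Morse word~\cite{aff}.

\bigskip
In this paper we compute it for Sturmian words, the aperiodic words of least factor complexity. We recall (cf.~\cite[Chapter~2]{lothaire}) that a Sturmian word over $\{0,1\}$ has an irrational \emph{slope} $\alpha\in(0,1)$, which is the frequency of the letter $1$. It has the same factors as the word $\Ss_{\alpha}=s_{0}s_{1}\cdots$ defined by
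\[s_{k}=1\iff\{k\alpha\}<\alpha\,,\]
where $\{y\}$ is the fractional part of $y$. Words with the same factors have the same arithmetical factors, so the arithmetical complexity of a Sturmian word depends only on its slope. We denote it by $a_{\alpha}(n)$. Exchanging the letters shows that $a_{\alpha}=a_{1-\alpha}$.

Let $\varphi$ be Euler's totient function, and set
\begin{equation}
\label{eq:G}
G(n)=\frac{n^{3}-n}{6}+\sum_{q=1}^{n-1}(n-q)\varphi(q)\,.
\end{equation}
The following result was obtained by adapting the geometric method that Berstel and Pocchiola~\cite{bp} used to count all finite Sturmian words.

\begin{thm}[See Cassaigne and Frid~\cite{cf}]
For every irrational $\alpha\in(0,1)$ and all $n\geq 2$, one has $a_{\alpha}(n)\leq G(n)+2$. If $1/3<\alpha<2/3$, then $G(n)-a_{\alpha}(n)$ is ultimately $2$-periodic.
\end{thm}

For the remaining slopes, Frid~\cite{fridlow} proved a lower bound of order $n^{3}$, with a smaller constant than that of $G(n)$. To our knowledge, neither a formula nor an asymptotic equivalent has been found for any of these slopes; see~\cite{kg} for a recent survey. Frid and Jamet~\cite{fj} solved a related problem, by counting the binary rotation words with intervals of all lengths taken together. That count does not give $a_{\alpha}(n)$, for which the length of the interval is prescribed.

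The growth of $G(n)$ is described by a classical result on the totient function.

\begin{thm}[See Pillai and Chowla~\cite{pc}]
\label{thm:pc}
Let $E(k)=\sum_{q\leq k}\varphi(q)-3k^{2}/\pi^{2}$. Then $\sum_{k\leq n}E(k)=3n^{2}/(2\pi^{2})+o(n^{2})$.
\end{thm}

The sum in~\eqref{eq:G} equals $\sum_{k<n}\bigl(3k^{2}/\pi^{2}+E(k)\bigr)$. The terms of order $n^{2}$ cancel, and so
\begin{equation}
\label{eq:Gasym}
G(n)=\left(\frac16+\frac1{\pi^{2}}\right)n^{3}+o(n^{2})\,.
\end{equation}

\medskip
In the next section we represent arithmetical factors by the faces of an arrangement of lines. We show (Proposition~\ref{thm:two}) that each of them comes from exactly two faces, unless its letters $1$ form an arithmetic progression. We then determine all the exceptional faces. This gives our main result (Theorem~\ref{thm:main}), an exact formula for $a_{\alpha}(n)$ which holds for every slope and for all $n$ beyond an explicit bound. Finally, we deduce (Corollary~\ref{thm:asym}) that for $\alpha<1/2$,
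\[a_{\alpha}(n)=\left(\frac16+\frac1{\pi^{2}}\right)n^{3}
-\Biggl(\,\sum_{3\leq q<1/\alpha}\frac{\varphi(q)-1}{q}\cdot\frac{(1-q\alpha)^{2}}{2-q\alpha}\Biggr)n^{2}+o(n^{2})\,.\]

\section{Rotation words: cuts and faces}

From now on, $\alpha<1/2$ is a positive irrational number and $n\geq 2$. For $(x,\gamma)\in\Rr^{2}$, the \emph{rotation word} $w(x,\gamma)=w_{0}\cdots w_{n-1}$ is the binary word with $w_{k}=1$ if and only if $\{x+k\gamma\}<\alpha$. Consider the lines
\begin{equation}
\label{eq:lines}
x+k\gamma=j\quad\text{ and }\quad x+k\gamma=j+\alpha\qquad(0\leq k<n,\ j\in\Zz)
\end{equation}
in the plane of the parameters $(x,\gamma)$. We call \emph{cells} the connected components of the complement of their union. They are bounded convex polygons, and $w(x,\gamma)$ is constant on each of them. Lemma~\ref{thm:rot} and Proposition~\ref{thm:faces} below come from~\cite{cf}, as does the use of the mirror symmetry; we include the proofs for completeness.

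\begin{lemma}
\label{thm:rot}
The arithmetical factors of length $n$ of $\Ss_{\alpha}$ are exactly the words $w(x,\gamma)$.
\end{lemma}
\begin{proof}
We have $s_{i}s_{i+d}\cdots s_{i+(n-1)d}=w(i\alpha,d\alpha)$. Conversely, increasing $x$ slightly moves any point $(x,\gamma)$ into a cell without changing $w(x,\gamma)$. The pairs $(i\alpha,d\alpha)$ are dense modulo $\Zz^{2}$, so a translate of this cell by a vector of $\Zz^{2}$ contains one of them.
\end{proof}

Let $B=\{0,\ldots,n-1\}\times\Zz$. Given $(x,\gamma)$, the \emph{height} of a point $(k,j)$ is
\[f(k,j)=x+k\gamma-j\,.\]
A point of $B$ is \emph{low} if its height is negative, \emph{inside} if its height is in $[0,\alpha)$, and \emph{high} otherwise. The resulting partition of $B$ into three sets is the \emph{cut} defined by $(x,\gamma)$. The column of abscissa $k$ contains one inside point if $w_{k}=1$, and none if $w_{k}=0$.

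Increasing $x$ slightly does not change the cut either, so cuts correspond bijectively to cells. In particular, every cut is defined by a point of a cell with $\gamma$ irrational, and we call such a point \emph{generic}.

Adding $(a,b)\in\Zz^{2}$ to $(x,\gamma)$ transforms the cut by the \emph{shear} $(k,j)\mapsto(k,j+a+bk)$. A \emph{face} is a class of cuts modulo shears, or equivalently a cell modulo $\Zz^{2}$. Replacing a generic point $(x,\gamma)$ with $(\alpha-x,-\gamma)$ gives the \emph{mirror} cut, obtained by applying $(k,j)\mapsto(k,-j)$ and exchanging low and high points. Neither operation changes the word.

\begin{prop}
\label{thm:faces}
There are exactly $2G(n)$ faces.
\end{prop}
\begin{proof}
None of the lines~\eqref{eq:lines} has $\gamma$ constant. Hence each cell has a unique vertex where $\gamma$ is least, and a vertex lying on $m$ lines plays this role for $m-1$ cells. We must therefore add the numbers $m-1$ over all vertices modulo $\Zz^{2}$.

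Suppose that $x+k\gamma\in\Zz$ and $x+l\gamma\in\alpha+\Zz$. Then $k\neq l$ and $\gamma$ is irrational, so no third line passes through $(x,\gamma)$. Each ordered pair $(k,l)$ gives $|k-l|$ such vertices, for a total of $(n^{3}-n)/3$.

At any other vertex all lines belong to the same family in~\eqref{eq:lines}, and $\gamma=p/q$ is a reduced fraction. The indices $k$ of these lines form the intersection of $\{0,\ldots,n-1\}$ with a residue class modulo $q$, so $m-1$ is the number of pairs $(k,k+q)$ among them. Once the family and $p/q$ are fixed, each of the $n-q$ possible pairs determines $x$ modulo $1$. Thus each family contributes $\sum_{q<n}(n-q)\varphi(q)$.
\end{proof}

The sequences $\lfloor x+k\gamma\rfloor$ and $\lfloor x+k\gamma-\alpha\rfloor$ describe two mechanical words of the same slope, and $w_{k}$ is their difference (cf.~\cite{bv,fj}). A cut records both sequences, and we want to recover it from the difference alone. As in~\cite{bdz}, we compare the two mechanical words by means of the three gap theorem, which we need in the following form. Inside points are always ordered by abscissa.

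\begin{lemma}[Three gap theorem, see Slater~\cite{slater}]
\label{thm:3gap}
For every cut there exist $u,v\in\Zz^{2}$ with positive abscissas such that the difference between any two consecutive inside points is $u$, $v$, or $u+v$.
\end{lemma}
\begin{proof}
Choose a generic point defining the cut. For $d=(g,h)\in\Zz^{2}$, write $\ell(d)=g$, and call $g\gamma-h$ the \emph{rise} of $d$. Let $u$ (resp.~$v$) be the vector of least positive abscissa whose rise is in $(0,\alpha)$ (resp.~in $(-\alpha,0)$).

Let $z$ and $z+d$ be consecutive inside points, with $d\notin\{u,v\}$. Suppose that the rise of $d$ is positive, the other case being symmetric. Then $\ell(u)<\ell(d)$, so $z+u$ is high. Hence the rise of $d-u$ is in $(-\alpha,0)$, and $\ell(d)\geq\ell(u)+\ell(v)$. It follows that $z+v$ is low. As $z+u$ is high and $z+v$ is low, the point $z+u+v$ is inside, and so $d=u+v$.
\end{proof}

We say that a binary word is \emph{progressive} if the positions of its letters $1$ form an arithmetic progression. This includes all words with at most two letters $1$. A cut or a face is progressive if its word is.

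Since $\alpha<1/2$, at most one vector with a given abscissa has its rise in $(-\alpha,\alpha)$. So, in a given cut, equal gaps between letters $1$ correspond to equal differences between inside points. In particular, the inside points of a progressive cut are collinear.

The next result is the counterpart, for a fixed interval, of a theorem that Frid and Jamet~\cite{fj} proved using standard words. We give a direct geometric proof.

\begin{prop}
\label{thm:two}
A rotation word that is not progressive is the word of exactly two faces, which are mirror images of each other.
\end{prop}
\begin{proof}
Fix three consecutive letters $1$ of the word separated by different gaps $g\neq g'$. In any cut having this word, let $d=(g,h)$ and $d'=(g',h')$ be the differences between the corresponding inside points. Every lattice point in the convex hull of these three points is inside, and hence is one of them. So $d$ and $d'$ are distinct primitive vectors with positive abscissas, the three points form a triangle with no other lattice point, and
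\[gh'-g'h=\pm1\,.\]
The sign is preserved by shears and reversed by the mirror. It remains to show that two cuts having our word and the sign $+1$ differ by a shear.

Any two solutions $(h,h')$ of $gh'-g'h=1$ differ by a multiple of $(g,g')$. After a shear, we may thus assume that our three points are the same in both cuts. Each gap $g$ or $g'$ then corresponds to $d$ or $d'$ in both cuts. If a third gap occurs, then by Lemma~\ref{thm:3gap} the difference with the largest abscissa is the sum of the other two, so the third difference is also the same in both cuts. Therefore the two cuts have the same inside points $z_{1},\ldots,z_{m}$.

Suppose that the cuts are distinct. We can name their height functions $f$ and $f'$ so that some point of $B$ is high for $f$ and low for $f'$; call such points \emph{bad}. No bad point $z$ has the same abscissa as a real point $y$ of the segment $[z_{1},z_{m}]$. Indeed, $f(y)$ and $f'(y)$ lie in $[0,\alpha)$, so the two equal numbers $f(z)-f(y)$ and $f'(z)-f'(y)$ would have opposite signs.

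By the symmetry $k\mapsto n-1-k$, we may assume that there is a bad point to the right of $z_{m}$. Let $z$ be such a point with least abscissa. For $1\leq i<m$, the point $y_{i}=z_{i}+(z-z_{m})$ has abscissa strictly between those of $z_{i}$ and $z$, and
\[f(y_{i})>f(z_{i})\geq 0\,,\qquad f'(y_{i})<f'(z_{i})<\alpha\,.\]
So $y_{i}$ is either inside or bad, and by the choice of $z$ it is inside. Thus $y_{1},\ldots,y_{m-1}$ are inside points of increasing abscissa to the right of $z_{1}$, which forces $y_{i}=z_{i+1}$ for all $i$. All the differences $z_{i+1}-z_{i}$ are then equal to $z-z_{m}$, contradicting $g\neq g'$.
\end{proof}

Together with Lemma~\ref{thm:rot} and Proposition~\ref{thm:faces}, this gives:

\begin{cor}
\label{thm:reduce}
Let $P$ be the number of progressive faces, and $W$ the number of progressive rotation words of length $n$. Then $a_{\alpha}(n)=G(n)-P/2+W$.
\end{cor}

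\section{Main results}
\subsection{Classification of progressive faces}
We set
\[\theta=1/\alpha\,,\qquad Q=\lfloor\theta\rfloor\geq 2\,,\qquad\delta=\alpha-\frac{1}{Q+1}\,,\]
so that $0<\delta<\alpha/(Q+1)\leq\alpha/3$. Throughout this subsection we assume that $n\geq 4/\delta$. In particular,
\begin{equation}
\label{eq:large}
n>4\theta(Q+1)\geq 12\theta\,.
\end{equation}

A \emph{frame} consists of a reduced fraction $p/q$, with $1\leq q\leq n$, and an integer $t_{0}$. It divides $B$ into the \emph{rows}
\[R_{t}=\{(k,j)\in B\mid kp-jq=t_{0}+t\}\,,\qquad t\in\Zz\,.\]
Let $\bar p$ be an inverse of $p$ modulo $q$, and let $r$ be the common residue modulo $q$ of the abscissas of $R_{0}$. The abscissas of $R_{t}$ are then the integers $k\in[0,n-1]$ with $k\equiv r+t\bar p\pmod q$. Up to shears, a frame is determined by $q$, the residue of $p$, and $r$. Hence there are $q\varphi(q)$ classes of frames with denominator $q$.

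The point of $R_{t}$ with abscissa $k$ has height
\[\psi(k)+t/q\,,\qquad\text{where }\ \psi(k)=x+t_{0}/q+k(\gamma-p/q)\,.\]
As $(x,\gamma)$ varies, $\psi$ ranges over all affine functions. Suppose that $\eps:=q\gamma-p$ is positive. Then heights increase by $\eps$ at each step along a row, from left to right. The abscissas of the first points of two rows differ by less than $q$, and the same holds for last points. Consequently:
\begin{itemize}
\item[$(*)$] The height of the first point of $R_{t+1}$ exceeds that of the first point of $R_{t}$ by an amount in $(1/q-\eps,\,1/q+\eps)$. The same is true for last points.
\end{itemize}

We read each row from left to right as a word in the letters $\Lo,\In,\Hi$, standing for low, inside and high. As usual, $\Lo^{+}$ denotes any nonempty run of letters $\Lo$, and so on. A row is called low or high if all of its points are. We define five \emph{types} of partitions of $B$ relative to a frame. In the first four, the rows $R_{t}$ are high for $t\geq1$ and low for $t\leq-1$, and $R_{0}$ reads as follows:
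\begin{itemize}
\item[(Z)] $\Lo^{+}$;
\item[(F)] $\In^{+}$;
\item[(E)] $\Lo^{+}\In^{+}$, $\Hi^{+}\In^{+}$, $\In^{+}\Lo^{+}$, or $\In^{+}\Hi^{+}$;
\item[(C)] $\Lo^{+}\In^{+}\Hi^{+}$ or $\Hi^{+}\In^{+}\Lo^{+}$.
\end{itemize}
The last type has two forms, which are mirror images of each other:
\begin{itemize}
\item[(T)] either $R_{0}$ reads $\In\Hi^{+}$ and $R_{-1}$ reads $\Lo^{+}\In$, or $R_{0}$ reads $\In\Lo^{+}$ and $R_{1}$ reads $\Hi^{+}\In$. In both cases the other rows are high for $t>0$ and low for $t<0$.
\end{itemize}
The mirror of a partition of any of these types has the same type, in a frame with fraction $-p/q$.

\begin{prop}
\label{thm:class}
Every progressive cut is of type \textup{(F)} in a frame with $q<2\theta$, or of type \textup{(Z)}, \textup{(E)}, \textup{(C)} or \textup{(T)} in a frame with $q\leq Q$.
\end{prop}
\begin{proof}
Choose a generic point $(x,\gamma)$ defining the cut. By Dirichlet's theorem, there is a reduced fraction $p/q$ with $q\leq n/2$ and $|q\gamma-p|<2/n$. Passing to the mirror if necessary, we may assume that $\eps=q\gamma-p$ is positive, so that
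\[0<\eps<\delta/2<\alpha/6\,.\]
We use a frame with this fraction, and will choose $t_{0}$ later.

Let us first show that $q<3\theta$. Otherwise, the interval $[0,\alpha-2\eps)$ has length greater than $2/q$, and contains $\psi(0)+t/q$ for two values of $t$. The first two points of each of these two rows have abscissas less than $2q\leq n$, so they are inside. This is impossible, because the inside points are collinear. Hence $1/q>\alpha/3>2\eps$, and by~\eqref{eq:large} every row has at least four points.

Since $\eps<\alpha$, a row without inside points is either low or high. By $(*)$, the heights of the first points increase with $t$, and so do those of the last points. Thus, as $t$ increases, we meet first the low rows, then the rows containing inside points (if any), and finally the high rows. Observe also that
\begin{equation}
\label{eq:smallq}
\alpha<1/q+2\eps\quad\Longrightarrow\quad q\leq Q\,,
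\end{equation}
since $\alpha-2\eps>\alpha-\delta=1/(Q+1)$. We distinguish three cases.

\smallskip
\emph{Case 1: no row contains an inside point.} Taking the last low row as $R_{0}$, we get type (Z). The first point of $R_{0}$ is low and that of $R_{1}$ is high. So $\alpha<1/q+\eps$ by $(*)$, and $q\leq Q$ by~\eqref{eq:smallq}.

\smallskip
\emph{Case 2: exactly one row contains inside points.} Taking this row as $R_{0}$, we get one of the types (F), (E), (C). The first abscissa of $R_{1}$ is less than $q$, and the last abscissa of $R_{-1}$ is at least $q$. As $\psi$ is increasing, we obtain $\alpha-1/q\leq\psi(q)<1/q$, whence $q<2\theta$.

If the type is not (F), then the first point of $R_{0}$ is low or its last point is high. Comparing it with the first point of $R_{1}$ or the last point of $R_{-1}$, respectively, we get $\alpha<1/q+\eps$. Hence $q\leq Q$.

\smallskip
\emph{Case 3: at least two rows contain inside points.} By collinearity, each of these rows contains only one. Such a point cannot have two neighbours in its row, since one would be low and the other high, whereas $2\eps<\alpha$. So either it is the first point of its row and has height in $[\alpha-\eps,\alpha)$, or it is the last one and has height in $[0,\eps)$.

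By $(*)$, and since $1/q-\eps>\eps$, each of these alternatives occurs for at most one row. Thus exactly two rows contain inside points; they are consecutive, and read $\In\Hi^{+}$ and $\Lo^{+}\In$. The former has the higher last point, so we can call them $R_{0}$ and $R_{-1}$, respectively, and we get type (T). The first point of $R_{0}$ has height at least $\alpha-\eps$, and that of $R_{-1}$ is low. Hence $\alpha-\eps<1/q+\eps$, and $q\leq Q$.
\end{proof}

Partitions of these five types are called \emph{admissible} when $q$ satisfies the bounds of Proposition~\ref{thm:class}. We now determine which of them are cuts. For a partition of type (C), let $i$ and $n-1-i'$ be the abscissas of the points of $R_{0}$ just before and just after the run of inside points. Then
\[i+i'=n-1-Mq\,,\]
where $M-1\geq1$ is the number of inside points. For $q\leq Q$, $M\geq2$ and a residue $b$ coprime to $q$, define
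\begin{equation}
\label{eq:e}
e(q,M,b)=\min\{e\in\Zz\mid e>M(\theta-q),\ e\equiv b\!\!\pmod q\}\,.
\end{equation}

\begin{prop}
\label{thm:exist}
All admissible partitions of types \textup{(Z)}, \textup{(F)}, \textup{(E)} and \textup{(T)} are cuts. An admissible partition of type \textup{(C)} is a cut if and only if
\[\max\{i,i'\}<e(q,M,-\bar p)\,,\]
and in this case it has at least two inside points.
\end{prop}
\begin{proof}
In each case we must find a suitable affine function $\psi$. Suppose that $\psi$ is close enough to a constant $y\in(\alpha-1/q,1/q)$ on $[0,n-1]$. Then the rows $R_{t}$ are high for $t\geq1$ and low for $t\leq-1$. If $q<2\theta$, the constant $y=\alpha/2$ gives type (F). If $q\leq Q$, the interval $(\alpha-1/q,1/q)$ contains $[0,\alpha]$. A small negative constant then gives type (Z). All partitions of type (E) are obtained from $\psi(k)=y\pm\eta(k-k_{0})$, where $y\in\{0,\alpha\}$, $\eta>0$ is small, and $k_{0}$ lies between two consecutive abscissas of $R_{0}$.

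For type (T), it suffices to treat the first form. Let $k_{1}$ be the first abscissa of $R_{0}$, and $k_{2}$ the last abscissa of $R_{-1}$. Define $\psi$ by $\psi(k_{1}+q)=\alpha$ and $\psi(k_{2})=1/q$. By~\eqref{eq:large},
\[0<\eps=\frac{1-q\alpha}{k_{2}-k_{1}-q}<\frac{1}{n-3q}<\frac{\alpha}{9}\,.\]
The heights along $R_{0}$ are $\alpha-\eps,\alpha,\alpha+\eps,\ldots$, and those along $R_{-1}$ are $\ldots,-2\eps,-\eps,0$. So these rows read $\In\Hi^{+}$ and $\Lo^{+}\In$. By $(*)$ and $1/q-\eps>\eps$, the other rows are as required.

For type (C), the mirror preserves $i$, $i'$ and $M$, and replaces $p$ with $-p$. We therefore fix the following convention, which is part of the statement: $\bar p$ denotes the inverse of $p$ when $R_{0}$ reads $\Lo^{+}\In^{+}\Hi^{+}$, and the inverse of $-p$ when it reads $\Hi^{+}\In^{+}\Lo^{+}$. It then suffices to treat the first form. Write $e=e(q,M,-\bar p)$ and
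\[\psi_{0}(k)=\frac{\alpha(k-i)}{Mq}\,.\]
The abscissas $k$ of $R_{1}$ satisfy $i-k\equiv-\bar p\pmod q$, and
\begin{equation}
\label{eq:up}
\psi_{0}(k)+1/q>\alpha\iff i-k<M(\theta-q)\,.
\end{equation}
The abscissas $k$ of $R_{-1}$ satisfy $k-i-Mq\equiv-\bar p\pmod q$, and
\begin{equation}
\label{eq:down}
\psi_{0}(k)-1/q<0\iff k-i-Mq<M(\theta-q)\,.
\end{equation}
Equality never occurs in these relations, since $\theta$ is irrational. Thus, for $\psi_{0}$, the row $R_{1}$ is high if and only if $i<e$, and $R_{-1}$ is low if and only if $i'<e$.

Suppose that $i,i'<e$. For $\psi_{0}$ we have $\eps=\alpha/M<1/q$. By $(*)$, all heights in the rows $R_{t}$ are greater than $\alpha$ for $t\geq1$, and negative for $t\leq-1$. Moreover, $\psi_{0}(i)=0$ and $\psi_{0}(i+Mq)=\alpha$. Slightly increasing the slope of $\psi_{0}$, while keeping its value at $i+Mq/2$, gives the required cut.

Conversely, suppose that $\psi$ defines our partition. The affine function $\psi-\psi_{0}$ is negative at $i$ and nonnegative at $i+Mq$. So it is negative to the left of $i$, and nonnegative to the right of $i+Mq$. If $i\geq e$, then by~\eqref{eq:up} the point of $R_{1}$ with abscissa $i-e$ is not high for $\psi_{0}$, and hence not for $\psi$. If $i'\geq e$, then by~\eqref{eq:down} the point of $R_{-1}$ with abscissa $i+Mq+e$ is not low for $\psi_{0}$, and hence not for $\psi$. Both conclusions are absurd.

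Finally, if $i,i'<e$, then
\[n<2e+Mq<2M(\theta-q)+2q+Mq\leq 2M\theta\,,\]
so that $M>6$ by~\eqref{eq:large}.
\end{proof}

It remains to check that no cut is described twice.

\begin{lemma}
\label{thm:unique}
A progressive cut determines the frame in which it is admissible, and its type.
\end{lemma}
\begin{proof}
Suppose that the cut has two inside points whose abscissas differ by less than $2\theta$. It is not of type (T), where this difference exceeds $n-2Q>2\theta$. So all its inside points lie on $R_{0}$, and the difference between two consecutive ones is $(q,p)$.

Otherwise the cut is of type (Z) or (T), or of type (E) with a single inside point. In these cases $q\leq Q$, and within the columns $Q\leq k\leq n-1-Q$ each row is entirely low or entirely high. Let $J(k)$ be the largest $j$ such that $(k,j)$ is high. Then $J(k+q)=J(k)+p$ whenever $k$ and $k+q$ are in this range. If $p'/q'$ is the fraction of another such description, then $Q+qq'\leq n-1-Q$ by~\eqref{eq:large}, and
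\[pq'=J(Q+qq')-J(Q)=p'q\,.\]

In all cases $p/q$ is determined, and so is the division of $B$ into rows. Now $R_{0}$ is the row containing the leftmost inside point, or the last low row if there is no inside point. This determines $t_{0}$ and the type.
\end{proof}

\subsection{The exact formula}
For real numbers $K$ and $e$, let
\[\tau(K,e)=\max\bigl\{0,\min\{K,\,2e-K\}\bigr\}\,.\]
If $K$ and $e$ are integers and $e>0$, this is the number of pairs of integers $(i,i')$ with $0\leq i,i'<e$ and $i+i'=K-1$. With $e(q,M,b)$ as in~\eqref{eq:e}, set
\[\Delta_{\alpha}(n)=\sum_{q=1}^{Q}\sum_{M\geq2}\left(\sum_{b}\tau\bigl(n-Mq,e(q,M,b)\bigr)-\max_{b}\tau\bigl(n-Mq,e(q,M,b)\bigr)\right),\]
where $b$ runs through the $\varphi(q)$ residues coprime to $q$. Only the terms with $q\geq3$ and $Mq<n$ can be nonzero.

We also let $T_{Q}(n)$ be the number of pairs $(i,i')$ of nonnegative integers for which there exists $q$ with
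\[\max\{i,i'\}<q\leq Q\quad\text{ and }\quad\gcd(n-1-i-i',q)=1\,.\]
This is a periodic function of $n$, bounded by $Q^{2}$.

\begin{thm}
\label{thm:main}
Let $\alpha\in(0,1/2)$ be irrational, and $Q=\lfloor1/\alpha\rfloor$. For all $n\geq4/\bigl(\alpha-\frac1{Q+1}\bigr)$, the arithmetical complexity of the Sturmian words of slope $\alpha$ or $1-\alpha$ is
\[\begin{split}
a_{\alpha}(n)=G(n)&-\Delta_{\alpha}(n)-2n\sum_{q=1}^{Q}\bigl(\varphi(q)-1\bigr)+T_{Q}(n)\\
&-\frac{(Q-1)(3Q+2)}{2}-\sum_{Q<q<2/\alpha}q\left(\frac{\varphi(q)}{2}-1\right).
\end{split}\]
\end{thm}
\begin{proof}
The cuts of the five types are all progressive. By Propositions~\ref{thm:class} and~\ref{thm:exist} and Lemma~\ref{thm:unique}, the progressive faces are thus in bijection with the admissible partitions given by Proposition~\ref{thm:exist}, taken up to shears. We count these faces, and their words, type by type.

\smallskip
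\emph{Type} (Z). There are $q\varphi(q)$ faces for each $q\leq Q$. They all have the word $0^{n}$.

\smallskip
\emph{Type} (F). There are $q\varphi(q)$ faces for each $q<2\theta$. They give $q$ words, whose letters $1$ fill a residue class modulo $q$.

\smallskip
\emph{Type} (E). For $q\leq Q$, a face is specified by the residue of $p$, by one of the four forms, and by the pair of abscissas $(k,k+q)$ between which the letter of $R_{0}$ changes. This pair also determines $r$. Hence there are $4(n-q)\varphi(q)$ faces.

For the forms $\In^{+}\Lo^{+}$ and $\In^{+}\Hi^{+}$, the letters $1$ are at the positions $k,k-q,k-2q,\ldots$. The values $q\leq k\leq n-1-q$ give $n-2q$ words with at least two letters $1$. The values $k<q$ give a single letter $1$, at position $k$; as $q$ varies, we get $Q$ such words in all. The other two forms give the reversed words. So there are $2Q+2\sum_{q\leq Q}(n-2q)$ words of this type.

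\smallskip
\emph{Type} (C). Fix $q\leq Q$ and $M\geq2$. A face is specified by one of the two forms, by the residue $b=-\bar p$, and by a pair $(i,i')$ with $i+i'=n-1-Mq$ and $0\leq i,i'<e(q,M,b)$. So there are $2\sum_{b}\tau(n-Mq,e(q,M,b))$ faces. For given $q$ and $M$, the word determines $(i,i')$ and depends on nothing else. The sets of allowed pairs for the various $b$ are nested, so there are $\max_{b}\tau(n-Mq,e(q,M,b))$ words.

\smallskip
\emph{Type} (T). There are $2q\varphi(q)$ faces for each $q\leq Q$. Their words have exactly two letters $1$, at positions $i$ and $n-1-i'$, where $0\leq i,i'<q$. In the first form these positions satisfy $n-1-i-i'\equiv-\bar p\pmod q$, and the second form gives the same words. As $r$ and $p$ vary, we get all such pairs with $\gcd(n-1-i-i',q)=1$. So there are $T_{Q}(n)$ words in all.

\smallskip
No word has been counted twice. Indeed, the words with a single letter $1$ occur only in type (E), and the words of type (T) are the only ones with a gap larger than $2\theta$. In every other nonzero word, the gap is $q$. Its type is (F), (E) or (C) according to whether its progression of letters $1$ can be prolonged inside $[0,n-1]$ at no end, at one end, or at both ends.

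Adding up, we obtain
\[\begin{split}
\frac P2-W=\Delta_{\alpha}(n)-T_{Q}(n)-1&+\sum_{q<2\theta}q\left(\frac{\varphi(q)}2-1\right)\\
&+\sum_{q=1}^{Q}\left(\frac32\,q\varphi(q)+2(n-q)\varphi(q)-2(n-2q)-2\right).
\end{split}\]
For each $q\leq Q$, the terms of the two sums add up to $2n(\varphi(q)-1)+3q-2$. Since
\[\sum_{q=1}^{Q}(3q-2)-1=\frac{(Q-1)(3Q+2)}2\,,\]
the formula follows from Corollary~\ref{thm:reduce}.
\end{proof}

\begin{example}
Let $1/3<\alpha<1/2$, the range treated in~\cite{cf}. Here $Q=2$ and $\Delta_{\alpha}(n)=0$, while $T_{2}(n)$ is $2$ for even $n$ and $3$ for odd $n$. For all large $n$, the difference $G(n)-a_{\alpha}(n)$ is therefore as follows:
\[\begin{array}{c|cc}
 & n\text{ even} & n\text{ odd}\\\hline
2/5<\alpha<1/2 & 2 & 1\\
1/3<\alpha<2/5 & 7 & 6
\end{array}\]
The second line applies to the Fibonacci word.
\end{example}

\begin{example}
\label{ex:pell}
Let $\alpha=1-1/\sqrt2$, so that $\theta=2+\sqrt2$ and $Q=3$. Let $e_{M}$ be the least integer greater than $M(\sqrt2-1)$ which is not a multiple of $3$. For all $n\geq94$,
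\[a_{\alpha}(n)=G(n)-\sum_{M\geq2}\tau(n-3M,e_{M})-2n-16+T_{3}(n)\,.\]
\end{example}

\begin{remark}
The proof of Lemma~\ref{thm:rot} uses only the irrationality of the angle of rotation. So Theorem~\ref{thm:main} also gives the arithmetical complexity of the coding of any irrational rotation by a half-open interval of irrational length $\alpha$.
\end{remark}

\subsection{Asymptotic growth}
For $0<\alpha<1/2$, define
\[c(\alpha)=\sum_{3\leq q<1/\alpha}\frac{\varphi(q)-1}{q}\cdot\frac{(1-q\alpha)^{2}}{2-q\alpha}\,.\]

\begin{cor}
\label{thm:asym}
For every irrational $\alpha\in(0,1/2)$, we have $a_{\alpha}(n)=G(n)-c(\alpha)n^{2}+O(n)$, where the implied constant depends on $\alpha$. In particular,
\[a_{\alpha}(n)=\left(\frac16+\frac1{\pi^{2}}\right)n^{3}-c(\alpha)\,n^{2}+o(n^{2})\,.\]
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main} and~\eqref{eq:Gasym}, it suffices to show that $\Delta_{\alpha}(n)=c(\alpha)n^{2}+O(n)$. Fix $q\leq Q$. Replacing $e(q,M,b)$ with $M(\theta-q)$ changes each value of $\tau$ by at most $2q$, and both values vanish for $M\geq n/q$. So the contribution of $q$ to $\Delta_{\alpha}(n)$ is
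\[\bigl(\varphi(q)-1\bigr)\sum_{M\geq2}\max\bigl\{0,\min\{n-Mq,\ M(2\theta-q)-n\}\bigr\}+O(n)\,.\]
As a function of a real variable $M$, the summand is piecewise linear, with slopes independent of $n$. Its graph is a triangle with base $[n/(2\theta-q),\,n/q]$ and height $n(1-q\alpha)$, attained at $M=n/\theta$. Up to an error $O(n)$, the sum equals the area of this triangle, which is $n^{2}(1-q\alpha)^{2}/\bigl(q(2-q\alpha)\bigr)$.
\end{proof}

For instance, the slope of Example~\ref{ex:pell} has $c(\alpha)=(27\sqrt2-38)/42$. All Sturmian words have $n+1$ factors of length $n$, and by Corollary~\ref{thm:asym} their arithmetical complexities are asymptotically equivalent. The second term, however, tells them apart.

\begin{cor}
Let $\alpha,\beta\in(0,1)$ be irrational.
\begin{enumerate}
\item The difference $G(n)-a_{\alpha}(n)$ is bounded if $1/3<\alpha<2/3$, and has order exactly $n^{2}$ otherwise.
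\item If $\alpha\notin(1/3,2/3)$ and $a_{\alpha}(n)-a_{\beta}(n)=o(n^{2})$, then $\beta=\alpha$ or $\beta=1-\alpha$.
\end{enumerate}
\end{cor}
\begin{proof}
We may assume that $\alpha,\beta<1/2$. Boundedness for $\alpha>1/3$ is the case $Q=2$ of Theorem~\ref{thm:main}. The function $(1-t)^{2}/(2-t)$ is strictly decreasing on $[0,1]$ and vanishes at $1$, and $\varphi(q)>1$ for $q\geq3$. Hence $c$ is positive and strictly decreasing on $(0,1/3)$, and it vanishes on $[1/3,1/2)$. The remaining claims now follow from Corollary~\ref{thm:asym}.
\end{proof}

\section{Future work}
For each slope, Theorem~\ref{thm:main} leaves out the finitely many lengths $n<4/\delta$, and we have not tried to optimize this bound. Corollary~\ref{thm:reduce} still holds for these lengths, but the classification of progressive faces would have to be extended to them. Doing so could also describe the behaviour of $a_{\alpha}(n)/n^{3}$ when $\alpha$ tends to $0$ and $\alpha n$ stays bounded. Another natural question concerns codings of irrational rotations by an interval of rational length, where lines of the two families in~\eqref{eq:lines} can meet at multiple points and the number of faces changes.

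\end{document}
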